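\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Limit sets in $\PSL(2,\R)^r$]{A short proof of Geninska's theorem on limit sets in $\PSL(2,\R)^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Geninska's description of the limit sets of finitely generated subgroups of irreducible lattices in $\PSL(2,\R)^r$, using a sequence that is bounded in one factor and escapes in all the others.
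\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

For $r\geq2$, the irreducible lattices in $\PSL(2,\R)^r$ are classified by quaternion algebras. No such classification is available for their subgroups of infinite index, but the limit sets of the finitely generated ones take only a few shapes.

Geninska determined in \cite{G14} which of these subgroups have the smallest limit sets. In \cite{G12} she found groups of infinite covolume whose Furstenberg limit set is the whole torus $(\partial\bbH^2)^r$, and in \cite{G15} she settled the general case. More recently, Dey and Hurtado remarked in \cite[Section~1]{DH} that for $r=2$ an elementary argument gives a minimal action on the torus when both projections are dense.

The main difficulty in \cite{G15} is to show that each nondiscrete projection contributes a full circle to the limit set. This is done there by induction on the factors, using elements with one elliptic component and several prescribed hyperbolic ones. The construction of such elements \cite[Lemma~3.3]{G15} is a case analysis with products of reflections. It relies on Schottky subgroups, Galois conjugates of traces, dense orbits on a $2$-torus and Benoist's theorem on the limit cone.

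We show that these elements are not needed. Any sequence that is bounded in the given factor and escapes in all the others produces the circle. For two factors such a sequence comes directly from Zariski density, and the triangle inequality then gives it for any number of factors. This argument uses neither arithmeticity nor finite generation.

The plan of the paper is the following. Section~2 recalls the limit set $\Lim_\Gamma$, the Furstenberg limit set $F_\Gamma$ and the projective limit set $P_\Gamma$. It also contains a proof of the known fact that $F_\Gamma$ is minimal. Section~3 proves the main theorem of \cite{G15} (see Theorem~\ref{T:Main}). We write $p_i$ for the projection to the $i$-th factor.

\begin{thmA}[Geninska]
Let $\Delta<\PSL(2,\R)^r$, $r\geq2$, be an irreducible arithmetic group, and let $\Gamma<\Delta$ be finitely generated and Zariski dense. Suppose that exactly $m$ of the groups $p_i(\Gamma)$ are nondiscrete.

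If $m=r$, then $F_\Gamma=(\partial\bbH^2)^r$. If $m<r$, then $F_\Gamma$ is homeomorphic to $\Lim_{p_j(\Gamma)}\times(\partial\bbH^2)^m$ for each $j$ such that $p_j(\Gamma)$ is discrete.
\end{thmA}

Two ideas are kept from \cite{G15}: minimality spreads one circle over the whole limit set, and Tukia's theorem \cite{T85} compares the discrete factors. Apart from Tukia's theorem, the proof uses only textbook facts.

Section~4 removes the assumption of Zariski density. For a group $S$, let $S^{(2)}$ be the subgroup generated by its squares, and let $\Tr$ denote the set of traces.

\begin{thmB}[Geninska]
Let $\Delta$ be as above and let $\Gamma<\Delta$ be finitely generated and nonelementary, with exactly $m$ nondiscrete projections. The degree
$$k=[\Q(\Tr(p_j(\Delta^{(2)}))):\Q(\Tr(p_j(\Gamma^{(2)})))]$$
does not depend on $j$, and the following hold.
\begin{itemize}
\item[(i)] The set $F_\Gamma$ is homeomorphic to $(\partial\bbH^2)^{m/k}$ if $m=r$, and to $\Lim_{p_j(\Gamma)}\times(\partial\bbH^2)^{m/k}$ if $p_j(\Gamma)$ is discrete.
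\item[(ii)] $\dim P_\Gamma=r/k-1$.
\end{itemize}
\end{thmB}

As in \cite{G15}, this is obtained by reduction to the Zariski dense case, and part (ii) then follows from Benoist's theorem. That is our only use of his theorem. No result of \cite{G12,G14,G15} is assumed.

\section{Background}

Throughout, $G=\PSL(2,\R)$ and $r\geq1$. The components of $g\in G^r$ are written $g_i=p_i(g)$. We fix $o\in\bbH^2$ and put $x=(o,\ldots,o)\in(\bbH^2)^r$.

For $g\in G$ let $|g|=d(o,go)$. Then $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. A subset of $G$ is \textit{bounded} if $|\cdot|$ is bounded on it, or equivalently if it is relatively compact. A subgroup of $G^r$ is \textit{nonelementary} if none of its projections has a finite orbit in $\overline{\bbH^2}=\bbH^2\cup\partial\bbH^2$.

We use the convergence property of M\"obius transformations:
\begin{itemize}
\item[(C)] If $g^{(n)}\in G$ satisfy $g^{(n)}o\to a\in\partial\bbH^2$ and $(g^{(n)})^{-1}o\to b\in\partial\bbH^2$, then $g^{(n)}\to a$ locally uniformly on $\overline{\bbH^2}\setminus\{b\}$.
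\end{itemize}

\subsection{The limit set of a group}
The regular part of the geometric boundary of $(\bbH^2)^r$ is $(\partial\bbH^2)^r\times\RP^{r-1}_+$, where $\RP^{r-1}_+$ is the set of projective points with positive coordinates. A sequence $z^{(n)}$ in $(\bbH^2)^r$ tends to $(\xi,w)$ exactly when $z^{(n)}_i\to\xi_i$ for all $i$ and
$$\big(d(o,z_1^{(n)}):\ldots:d(o,z_r^{(n)})\big)\to w.$$
The group $G^r$ acts by $g(\xi,w)=(g\xi,w)$.

The \textit{limit set} $\Lim_\Gamma$ of a subgroup $\Gamma<G^r$ consists of the accumulation points of $\Gamma x$ in the geometric boundary. Its regular part $\Lim^{reg}_\Gamma$ is $\Gamma$-invariant and closed in the regular boundary. The projections of $\Lim^{reg}_\Gamma$ to $(\partial\bbH^2)^r$ and to $\RP^{r-1}_+$ are the \textit{Furstenberg limit set} $F_\Gamma$ and the \textit{projective limit set} $P_\Gamma$. For $r=1$ we have $F_\Gamma=\Lim_\Gamma$.

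An element $h\in\Gamma$ is \textit{hyperbolic} if all its components are. In that case let $h^+$ be the tuple of their attractive fixed points, and let $L(h)=(\ell(h_1):\ldots:\ell(h_r))$, where $\ell$ is the translation length. Then
\begin{equation}\label{E:Hyp}
(h^+,L(h))=\lim_{n\to\infty}h^nx\in\Lim_\Gamma^{reg}.
\end{equation}

Passing to a subgroup of finite index changes neither the limit sets of $\Gamma$ and of its projections, nor which projections are discrete. It also preserves the properties of being finitely generated, nonelementary and Zariski dense.

\subsection{Irreducible arithmetic groups}\label{S:Arith}
Let $K$ be a totally real number field. Let $A$ be a quaternion algebra over $K$ that splits at exactly $r$ real embeddings $\phi_1=\mathrm{id},\phi_2,\ldots,\phi_r$, and extend these to embeddings $\phi_i:A\to M(2,\R)$. Let $\Ord$ be an order in $A$ and $\Ord^1$ its group of elements of reduced norm one. For $\Sigma<\Ord^1$, denote by $\Sigma^*$ the image of $\Sigma$ in $G^r$ under $(\phi_1,\ldots,\phi_r)$. The \textit{irreducible arithmetic} subgroups of $G^r$ are those commensurable with some $(\Ord^1)^*$; see \cite[Section~3.3]{B81}.

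For $\varepsilon\in\Ord^1$ we have $\phi_i(\varepsilon)=\pm1$ if and only if $\varepsilon=\pm1$, and $\tr\phi_i(\varepsilon)=\pm2$ if and only if $\varepsilon$ has reduced trace $\pm2$. So every subgroup of an irreducible arithmetic group has a subgroup of finite index with the following property.
\begin{itemize}
\item[(T)] If one component of an element is trivial, then all are trivial. If one component is parabolic, then all are parabolic.
\end{itemize}
Theorem~A needs no other arithmetic input.

\subsection{Properties of Zariski dense subgroups}
Let $\Gamma<G^r$ be Zariski dense. Its projection to any subproduct is again Zariski dense. In particular each $p_i(\Gamma)$ is unbounded, since a bounded subgroup of $G$ lies in a conjugate of $\mathrm{PSO}(2)$. We need two more standard consequences.
\begin{itemize}
\item[(Z1)] For all $\eta,b\in(\partial\bbH^2)^r$ there is $\delta\in\Gamma$ with $\delta_i\eta_i\neq b_i$ for all $i$.
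\item[(Z2)] If $\Gamma$ is nondiscrete, then its closure in the usual topology contains one of the $r$ factors of $G^r$.
\end{itemize}
The first holds because the condition on $\delta$ defines a nonempty Zariski open set. For the second, the Lie algebra of the closure is nonzero and $\Ad(\Gamma)$-invariant. By Zariski density it is an ideal of $\mathfrak{sl}(2,\R)^r$, so it contains a summand.

The next lemma combines escape in single factors into simultaneous escape. It is an elementary analogue of the way simultaneously proximal elements are built from products, as in \cite{AMS}.

\begin{lemma}\label{L:Escape}
Let $S\subset G^r$ and $0\leq q\leq r$, and suppose that $p_i(S)$ is unbounded for all $i\leq q$. Then for every $R>0$ there is a product $g$ of at most $q$ elements of $S$ with $|g_i|\geq R$ for all $i\leq q$.
\end{lemma}

\begin{proof}
For $q=0$ take the empty product. For $q\geq 1$ choose $s\in S$ with $|s_q|\geq2R$. By induction there is a product $g$ of at most $q-1$ elements of $S$ with $|g_i|\geq R+|s_i|$ for all $i<q$. Both $g$ and $gs$ satisfy the required inequality for $i<q$. One of them satisfies it for $i=q$, because $|g_q|+|g_qs_q|\geq|s_q|\geq2R$.
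\end{proof}

Let $Z_\Gamma$ be the closure of $\Gamma x$ in the product of closed discs $(\overline{\bbH^2})^r$. The following lemma is known in much greater generality from the work of Guivarc'h \cite{Gu90}, Benoist \cite{B97} and Link \cite{L06}. We include the usual argument, which is short in our setting.

\begin{lemma}\label{L:Minimal}
Let $\Gamma<G^r$ be Zariski dense. Then $F_\Gamma=Z_\Gamma\cap(\partial\bbH^2)^r$, and this is the smallest nonempty closed $\Gamma$-invariant subset of $(\partial\bbH^2)^r$.
\end{lemma}

\begin{proof}
The set $\Lambda=Z_\Gamma\cap(\partial\bbH^2)^r$ is closed and invariant, and it contains $F_\Gamma$. It is nonempty by Lemma~\ref{L:Escape} with $S=\Gamma$ and $q=r$.

Let $\xi\in\Lambda$. Choose $g^{(n)}\in\Gamma$ and $b\in(\partial\bbH^2)^r$ such that $g^{(n)}x\to\xi$ and $(g^{(n)})^{-1}x\to b$ coordinatewise. Given $\eta\in(\partial\bbH^2)^r$, take $\delta$ as in (Z1). Then $g^{(n)}\delta\eta\to\xi$ by (C). Hence $\Lambda\subset\overline{\Gamma\eta}$ for every $\eta$, and $\Lambda$ is the smallest nonempty closed invariant set.

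Now take $\delta$ as in (Z1) for $\eta=\xi$, and choose closed arcs $J_i\not\ni b_i$ with $\delta_i\xi_i$ in their interior. By (C), for large $n$ each $\delta_ig_i^{(n)}$ maps $J_i$ into its interior, so $h=\delta g^{(n)}$ is hyperbolic. By \eqref{E:Hyp}, $\Lim_\Gamma^{reg}$ contains $\overline{\Gamma h^+}\times\{L(h)\}$. Therefore $\Lambda\subset\overline{\Gamma h^+}\subset F_\Gamma$.
\end{proof}

\section{The Furstenberg limit set of Zariski dense subgroups}

The goal of this section is Theorem~\ref{T:Main}. For the discrete factors we use the following case of \cite[Theorem~3.3]{T85}. That theorem concerns geometrically finite groups, which include all finitely generated Fuchsian groups.

\begin{theorem}[Tukia]\label{T:Tukia}
Let $\psi:\Gamma_1\to\Gamma_2$ be an isomorphism between finitely generated nonelementary discrete subgroups of $G$, such that $\psi(g)$ is parabolic if and only if $g$ is. Then there is a homeomorphism $f:\Lim_{\Gamma_1}\to\Lim_{\Gamma_2}$ with $f\circ g=\psi(g)\circ f$ for all $g\in\Gamma_1$.
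\end{theorem}

The nondiscrete factors are handled by the next lemma, whose proof involves only two factors at a time.

\begin{lemma}\label{L:Unbounded}
Let $\Gamma<G^r$ be Zariski dense with $p_j(\Gamma)$ nondiscrete, and let $S=\{\gamma\in\Gamma : |\gamma_j|<1\}$. Then $p_i(S)$ is unbounded for every $i\neq j$.
\end{lemma}

\begin{proof}
Suppose that $p_i(S)$ is bounded, and let $p=(p_i,p_j):G^r\to G\times G$. Since $p_j(\Gamma)$ is nondiscrete, $p_j(S)$ is infinite. Thus $p(S)$ is infinite and relatively compact, and $p(\Gamma)$ is nondiscrete.

By (Z2), the group $\overline{p(\Gamma)}$ contains $G\times\{1\}$ or $\{1\}\times G$. In both cases it contains
$$(\gamma_i,1)=(\gamma_i,\gamma_j)(1,\gamma_j^{-1})\qquad\text{for every }\gamma\in\Gamma.$$
The elements of $p(\Gamma)$ near $(\gamma_i,1)$ belong to $p(S)$. Hence $p_i(\Gamma)\subset\overline{p_i(S)}$, which is impossible because $p_i(\Gamma)$ is unbounded.
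\end{proof}

\begin{proposition}\label{P:Circle}
Let $\Gamma<G^r$ be Zariski dense with $p_j(\Gamma)$ nondiscrete. Then a point of $F_\Gamma$ remains in $F_\Gamma$ when its $j$-th coordinate is replaced by any point of $\partial\bbH^2$.
\end{proposition}

\begin{proof}
We may take $j=r$. By Lemma~\ref{L:Unbounded}, Lemma~\ref{L:Escape} applies to $S=\{\gamma\in\Gamma:|\gamma_r|<1\}$ with $q=r-1$. It gives $g^{(n)}\in\Gamma$ with
$$|g_r^{(n)}|\leq r-1\qquad\text{and}\qquad|g_i^{(n)}|\to\infty\quad\text{for all }i<r.$$
Along a subsequence, $g_r^{(n)}\to u\in G$ and $g_i^{(n)}o\to a_i\in\partial\bbH^2$ for $i<r$. Put $a=(a_1,\ldots,a_{r-1})$. For $\gamma\in\Gamma$ the distance from $g_i^{(n)}\gamma_io$ to $g_i^{(n)}o$ does not depend on $n$, so
$$g^{(n)}\gamma x\longrightarrow(a,\,u\gamma_ro)\in Z_\Gamma.$$
The group $p_r(\Gamma)$ is dense in $G$ by (Z2). Hence $Z_\Gamma$ contains $\{a\}\times\overline{\bbH^2}$, and by Lemma~\ref{L:Minimal} the circle $\{a\}\times\partial\bbH^2$ lies in $F_\Gamma$.

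The union of all circles $\{y\}\times\partial\bbH^2$ contained in $F_\Gamma$ is therefore nonempty. It is closed and $\Gamma$-invariant because $F_\Gamma$ is. By Lemma~\ref{L:Minimal} it equals $F_\Gamma$.
\end{proof}

\begin{theorem}\label{T:Main}
Let $\Gamma<G^r$, $r\geq1$, be finitely generated and Zariski dense, with property {\rm(T)} and with exactly $m$ nondiscrete projections. If $m=r$, then $F_\Gamma=(\partial\bbH^2)^r$. If $p_j(\Gamma)$ is discrete, then $F_\Gamma$ is homeomorphic to $\Lim_{p_j(\Gamma)}\times(\partial\bbH^2)^m$.
\end{theorem}

\begin{proof}
Since $F_\Gamma$ is nonempty, the case $m=r$ follows from Proposition~\ref{P:Circle}.

Otherwise, number the factors so that $j=1$ and the discrete projections are the first $q=r-m$. By (T), the maps $\gamma_1\mapsto\gamma_i$ for $i\leq q$ are isomorphisms $p_1(\Gamma)\to p_i(\Gamma)$ to which Theorem~\ref{T:Tukia} applies. Let $f_i:\Lim_{p_1(\Gamma)}\to\Lim_{p_i(\Gamma)}$ be the resulting equivariant homeomorphisms, and put
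$$X=\{(t,f_2(t),\ldots,f_q(t)) : t\in\Lim_{p_1(\Gamma)}\}\times(\partial\bbH^2)^m.$$
This set is homeomorphic to $\Lim_{p_1(\Gamma)}\times(\partial\bbH^2)^m$. It is nonempty, compact and $\Gamma$-invariant, so $F_\Gamma\subset X$ by Lemma~\ref{L:Minimal}.

The first coordinates of the points of $F_\Gamma$ form a nonempty compact $p_1(\Gamma)$-invariant set. By Lemma~\ref{L:Minimal} for $p_1(\Gamma)$, every $t\in\Lim_{p_1(\Gamma)}$ occurs among them. By Proposition~\ref{P:Circle}, the last $m$ coordinates can then be chosen freely. Thus $F_\Gamma=X$.
\end{proof}

Theorem~A follows by passing to a subgroup of finite index with property (T), as in Section~\ref{S:Arith}.

\begin{rem}
Finite generation and (T) were used only to apply Tukia's theorem. In particular, Proposition~\ref{P:Circle} and Lemma~\ref{L:Minimal} show that every Zariski dense subgroup of $G^r$ without discrete projections $p_i(\Gamma)$ acts minimally on $(\partial\bbH^2)^r$.
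\end{rem}

\section{The limit set of nonelementary subgroups}

In this section we deduce Theorem~B. We first recall the published results that are needed.

Let $S<\SL(2,\R)$ be finitely generated and nonelementary. The span of $S$ over $\Q(\Tr S)$ is a quaternion algebra over that field \cite[Theorem~3.2.1]{MR}. The subgroup $S^{(2)}$ has finite index, and the \textit{invariant trace field} $\Q(\Tr S^{(2)})$ depends only on the commensurability class of $S$ \cite[Theorem~3.3.4]{MR}.

\begin{theorem}[{Benoist \cite[Section~1.2]{B97}}]\label{T:Benoist}
If $\Gamma<G^s$ is Zariski dense, then the closure of the union of the rays $\R_{\geq0}\cdot(\ell(\gamma_1),\ldots,\ell(\gamma_s))$, $\gamma\in\Gamma$, has nonempty interior in $\R^s$. Here $\ell=0$ on nonhyperbolic elements of $G$.
\end{theorem}

Let $\Gamma<\Delta$ be as in Theorem~B, with $\Delta$ commensurable with $(\Ord^1)^*$. Let $K_0\subset K$ be the invariant trace field of $p_1(\Gamma)$. Then that of $p_j(\Gamma)$ is $\phi_j(K_0)$. The following lemma is a form of \cite[Corollary~4.3]{G15}, for which we give a direct proof.

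\begin{lemma}\label{L:Diagonal}
The degree $k=[K:K_0]$ divides $r$. Up to finite index, a permutation of the factors and conjugation in $\PGL(2,\R)^r$, the group $\Gamma$ is obtained from a Zariski dense group $\Gamma'<G^{r/k}$ by repeating each coordinate $k$ times. Moreover, $\Gamma'$ is finitely generated and has property {\rm(T)}.
\end{lemma}

\begin{proof}
We intersect $\Gamma$ with a congruence subgroup and then pass to the subgroup generated by squares. In this way we may assume that $\Gamma=\Sigma^*$, where $\Sigma\subset\Ord^1\cap(1+3\Ord)$ and the traces of $\Sigma$ generate $K_0$.

The $K_0$-span $A_0$ of $\Sigma$ is a quaternion algebra, so $A=A_0\otimes_{K_0}K$. Hence whether $A$ splits at a real embedding of $K$ depends only on the restriction of that embedding to $K_0$. Each embedding of $K_0$ has exactly $k$ extensions to $K$, all of them real. So restriction to $K_0$ divides $\phi_1,\ldots,\phi_r$ into $s=r/k$ classes of size $k$. By the Skolem--Noether theorem, the maps $\phi_i|_{A_0}$ in one class are conjugate under $\GL(2,\R)$, and we may assume that they are equal. Let $\Gamma'$ be the projection of $\Gamma$ to one factor from each class. Only its Zariski density remains to be proved.

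The $s$ summands of $\mathfrak{sl}(2,\R)^s$ are irreducible $\Sigma$-modules, because $\Gamma$ is nonelementary. Their characters are $\varepsilon\mapsto(\tr\phi_i(\varepsilon))^2-1$. For $\varepsilon\in\Sigma$, the sum $\tr\phi_i(\varepsilon)+\tr\phi_j(\varepsilon)$ has the form $4+3\alpha$ with $\alpha$ an algebraic integer, so it is nonzero. Equality of two characters therefore forces $\tr\phi_i=\tr\phi_j$ on $\Sigma$, that is, $\phi_i=\phi_j$ on $K_0$. Thus the summands are pairwise nonisomorphic, and every invariant subspace is a sum of some of them.

The Lie algebra of the Zariski closure of $\Gamma'$ is such a subspace. It has nonzero image in every summand, since the Zariski closure has finitely many components and every projection of $\Gamma'$ is infinite. Hence it is all of $\mathfrak{sl}(2,\R)^s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The arithmetic lattice $\Delta$ is finitely generated, and it is Zariski dense by Borel's density theorem. Lemma~\ref{L:Diagonal} applied to $\Delta$ therefore shows that the invariant trace field of $p_j(\Delta)$ is $\phi_j(K)$. So the degree in Theorem~B equals $[K:K_0]$ for every $j$.

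Now apply the lemma to $\Gamma$ and put $s=r/k$. Repeating each coordinate $k$ times maps $F_{\Gamma'}$ and $P_{\Gamma'}$ homeomorphically onto $F_\Gamma$ and $P_\Gamma$. The group $\Gamma'$ has $m/k$ nondiscrete projections, so Theorem~\ref{T:Main} gives (i).

The set $P_{\Gamma'}$ is closed in $\RP^{s-1}_+$, since $(\partial\bbH^2)^s$ is compact. By \eqref{E:Hyp} it contains $L(h)$ for every hyperbolic $h\in\Gamma'$. An interior point of the cone in Theorem~\ref{T:Benoist} has positive coordinates, so its direction is a limit of such $L(h)$. Hence $P_{\Gamma'}$ has nonempty interior in $\RP^{s-1}_+$, which gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \textit{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem{B97} Y. Benoist, \textit{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

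\bibitem{B81} A. Borel, \textit{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 1--33.

\bibitem{DH} S. Dey and S. Hurtado, \textit{Irreducible groups and ergodicity in the boundary}, arXiv:2512.12141.

\bibitem{G12} S. Geninska, \textit{Examples of infinite covolume subgroups of $\PSL(2,\R)^r$ with big limit sets}, arXiv:1103.2555.

\bibitem{G14} S. Geninska, \textit{The limit set of subgroups of arithmetic groups in $\PSL(2,\mathbb{C})^q\times\PSL(2,\R)^r$}, Groups Geom. Dyn. \textbf{8} (2014), 1047--1099.

\bibitem{G15} S. Geninska, \textit{The limit sets of subgroups of lattices in $\PSL(2,\R)^r$}, arXiv:1501.02583.

\bibitem{Gu90} Y. Guivarc'h, \textit{Produits de matrices al\'eatoires et applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe lin\'eaire}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 483--512.

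\bibitem{L06} G. Link, \textit{Geometry and dynamics of discrete isometry groups of higher rank symmetric spaces}, Geom. Dedicata \textbf{122} (2006), 51--75.

\bibitem{MR} C. Maclachlan and A. W. Reid, \textit{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{T85} P. Tukia, \textit{On isomorphisms of geometrically finite M\"obius groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{61} (1985), 171--214.

\end{thebibliography}

\end{document}
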